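# A locally finite universal graph for asymptotic dimension, and the limits of the coincidence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge1$ we construct a locally finite graph of asymptotic dimension $n$ that coarsely contains every metric space of bounded geometry and asymptotic dimension at most $n$. This makes the universal space of Dranishnikov and Zarichnyi proper for this class, and answers a question of Zarichnyi. Their main application was the equality of asymptotic dimension and the asymptotic inductive dimensions when the former is finite. We extend this equality to spaces of straight finite decomposition complexity and show that it fails in general: there is a bounded-degree graph of infinite asymptotic dimension whose asymptotic inductive dimensions equal $1$ and whose Higson corona is one-dimensional.

## 1. Introduction

### Universal spaces

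Dranishnikov and Zarichnyi [DZ, Theorem 3.10] constructed a separable metric space of asymptotic dimension $n$ that coarsely contains every proper space with $\operatorname{asdim}\le n$, and hence every such space of bounded geometry. They describe their result as partial and point out that their universal space is not proper. Bell and Nagórko [BN] enlarged the class of source spaces to all separable ones, with a target of Assouad–Nagata dimension $n$, again not proper. Dydak, Levin and Siegert [DLS] approached universal spaces through a factorization theorem.

Proper universal spaces were known for $n=0$ ([DZ, Theorem 3.11], [MSD]). For $n\ge1$ the known results on proper targets were negative:

- No proper space coarsely contains all proper spaces with $\operatorname{asdim}\le1$ ([DZ, Theorem 3.12], [Z]).
- No space of bounded geometry and asymptotic dimension $n$ coarsely contains all spaces with these two properties [DZ, Theorem 3.15].

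In 2022 Zarichnyi [Z, §4] asked about the remaining case: does some proper space coarsely contain all bounded geometry spaces with $\operatorname{asdim}\le n$? We show that one does, and that it can be a graph of the least possible dimension.

**Theorem A.** *For every $n\ge1$ there is a connected locally finite graph $\Gamma_n$ with*
$$\operatorname{asdim}\Gamma_n=\dim_{AN}\Gamma_n=n$$
*into which every metric space of bounded geometry with $\operatorname{asdim}\le n$ coarsely embeds.*

*Moreover, given any proper metric space $Z$, one can choose $\Gamma_n$ so that it also coarsely contains every space with $\operatorname{asdim}\le n$ that coarsely embeds in $Z$.*

Thus a class of spaces with $\operatorname{asdim}\le n$ has a common proper target of asymptotic dimension $n$ as soon as it has any common proper target. By the two negative results, bounded geometry can neither be dropped for the source spaces nor be imposed on the target.

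One sentence in the introduction of [DZ] paraphrases their Theorem 3.15 without requiring bounded geometry of the target. The statement and proof of that theorem do require it, so there is no conflict with Theorem A.

### Coincidence of dimensions

Let $\nu X$ denote the Higson corona of $X$. The application of universal spaces in [DZ, §5], together with [DKU] and [D1], gives
$$\operatorname{asdim}X=\operatorname{asInd}X=\operatorname{asind}X=\dim\nu X\tag{1}$$
for every unbounded proper $X$ **with $\operatorname{asdim}X<\infty$**.

Question 6.1 of [DZ] asks whether $\operatorname{asInd}X$ can be finite when $\operatorname{asdim}X=\infty$. Problem 1 of Dranishnikov [D1] asks whether $\operatorname{asdim}X=\dim\nu X$ always holds. To my knowledge both have remained open. The next theorem settles them.

**Theorem B.** *There is a connected graph $X$ of maximum degree $4$ with*
$$\operatorname{asdim}X=\infty,\qquad \operatorname{asInd}X=\operatorname{asind}X=\dim\nu X=1.$$

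The finiteness hypothesis can nevertheless be weakened considerably.

**Theorem C.** *The equalities (1), with the value $\infty$ allowed, hold for every unbounded proper metric space of straight finite decomposition complexity.*

Straight finite decomposition complexity follows from asymptotic property C and from finite decomposition complexity [DZ2]. In particular it holds for all countable linear groups and all countable elementary amenable groups [GTY].

The proofs of the three theorems are independent of each other.

## 2. Conventions and cited facts

A connected graph is identified with its vertex set and path metric. We write $N_r(S)$ for the closed $r$-neighbourhood of $S$.

A map $f$ is *bornologous* if every bound on $d(x,y)$ gives a bound on $d(fx,fy)$. It is a *coarse embedding* if the converse also holds. A space has *bounded geometry* if it is coarsely equivalent to one with $\sup_x|N_R(x)|<\infty$ for every $R$. This includes the spaces of bounded geometry in the sense of [DZ], by passing to a net.

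An *$r$-chain* is a finite sequence with consecutive distances at most $r$. The *$r$-components* of a set are the classes of points joined by $r$-chains in that set. Each of the following is equivalent to $\operatorname{asdim}X\le n$ (see [BD]):

- For every $r$, the space $X$ is a union of $n+1$ sets with uniformly bounded $r$-components.
- For every $r$, there is a uniformly bounded cover of multiplicity at most $n+1$ such that every set of diameter at most $r$ lies in a member.

We use that $\operatorname{asdim}$ is monotone under coarse embeddings, that $\operatorname{asdim}\mathbb Z^n=n$, and that the asymptotic dimension of a finite union is the maximum of those of its terms [BD].

The Assouad–Nagata dimension satisfies $\dim_{AN}X\le n$ if there is $c$ such that, for every $s>0$, there is a cover by sets of diameter at most $cs$ of which every set of diameter at most $s$ meets at most $n+1$. This implies $\operatorname{asdim}X\le n$.

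Let $X$ be proper. A *Higson function* is a bounded continuous real function whose oscillation on $N_r(x)$ tends to $0$ as $x\to\infty$, for each $r$. These are exactly the restrictions of continuous functions on the Higson compactification $\overline X$. Put $\nu X=\overline X\setminus X$, and put $A'=\overline A\cap\nu X$ for $A\subset X$. Then $N_r(A)'=A'$, and $A'\cong\nu A$ when $A$ is closed.

By definition, $\operatorname{asInd}X=-1$ if and only if $X$ is bounded. Further, $\operatorname{asInd}X\le n$ if, whenever $A'\cap B'=\emptyset$, there is $C\subset X$ with $\operatorname{asInd}C\le n-1$ such that $C'$ separates $A'$ from $B'$ in $\nu X$. The definition of $\operatorname{asind}$ replaces $B'$ by a point of $\nu X\setminus A'$.

Besides (1) in the finite-dimensional case, we use
$$\dim\nu X\le\operatorname{ind}\nu X\le\operatorname{asind}X\le\operatorname{asInd}X,\tag{2}$$
valid for all proper $X$. The first inequality holds for all compact Hausdorff spaces [E]. The others are [DZ, Propositions 5.1 and 5.2].

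## 3. Proof of Theorem A

Fix $n\ge1$. We give each source space a height function, and covers on which the height oscillates by amounts that do not depend on the space. Up to any given height only finitely many configurations can then occur. We glue all the spaces along their common initial configurations and turn the result into a graph.

### 3.1. Heights

Let $\mathbb N=\{0,1,\dots\}$ and $\gamma:\mathbb N\to\mathbb N$. A *$\gamma$-height* on a metric space $X$ is a function $h:X\to\mathbb N$ such that:

- **(H1)** $h^{-1}(0)$ is a single point, and $|h^{-1}(j)|\le\gamma(j)$ for all $j$.
- **(H2)** $h$ is bornologous, and for every $R$ there is $T$ such that $d(x,y)\le R$ and $h(x)\ge T$ imply $|h(x)-h(y)|\le1$.

Bounded subsets of such a space are finite. For a nonempty finite set $U$ put $\operatorname{osc}U=\max_Uh-\min_Uh$.

**Lemma 1.** *Given a proper space $Z$, there is $\gamma$ such that every nonempty space that has bounded geometry or coarsely embeds in $Z$ is coarsely equivalent to a space with a $\gamma$-height.*

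*Proof.* Suppose that $\ell:X\to\mathbb N$ is bornologous and $|\{\ell\le t\}|\le\beta(t)$ for all $t\in\mathbb N$. Choose $x_0\in X$. Put $h(x_0)=0$, and $h(x)=1+\lfloor\sqrt{\ell(x)}\rfloor$ for $x\ne x_0$. This is a $\gamma$-height for $\gamma(j)=1+\beta(j^2)$. It therefore suffices to find such functions $\ell$ with one common bound $\beta$.

A space that coarsely embeds in $Z$ is coarsely equivalent to a subset of a fixed maximal $1$-separated set $Z_0\subset Z$. Fix $z_0\in Z_0$ and use $\ell=\lceil d(\cdot,z_0)\rceil$. This gives the finite bound $|Z_0\cap N_t(z_0)|$.

Now suppose that $\sup_x|N_R(x)|<\infty$ for all $R$. For each integer $R\ge1$, the graph joining distinct points at distance at most $R$ has bounded degree. Greedy colouring splits its edges into finitely many matchings, and each matching defines an involution of $X$. List all these involutions, over all $R$, as $g_1,g_2,\dots$, and put
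$$\ell(x)=\min\{i_1+\dots+i_m:\ m\ge0,\ x=g_{i_1}\cdots g_{i_m}x_0\}.$$
If $0<d(x,y)\le R$, then $y=g_ix$ with $i$ bounded in terms of $R$. So $\ell$ is bornologous. There are $2^t$ finite sequences of positive integers with sum at most $t$, so $|\{\ell\le t\}|\le2^t$.

Take $\beta(t)=2^t+|Z_0\cap N_t(z_0)|$. ∎

### 3.2. Covers adapted to the height

Sequences of star-refining covers are also the starting point of [BN]. An *$n$-tower* on a nonempty set consists of indexed covers $\mathcal U_0,\mathcal U_1,\dots$ by nonempty finite sets, together with *parent maps* $p:\mathcal U_k\to\mathcal U_{k+1}$, such that:

- **(T1)** $\mathcal U_0$ is the partition into singletons, and each $\mathcal U_k$ has multiplicity at most $n+1$.
- **(T2)** For $U\in\mathcal U_k$, the set $p(U)$ contains every member of $\mathcal U_k$ that meets $U$.
- **(T3)** Any two points lie in a common member of some $\mathcal U_k$.

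Members of $\mathcal U_k$ have *level* $k$. Members with different indices or levels count as different, even if they are equal as sets.

**Proposition 2.** *If $X$ has a $\gamma$-height $h$ and $\operatorname{asdim}X\le n$, then $X$ has an $n$-tower such that:*

- **(a)** *Each $\mathcal U_k$ is uniformly bounded. For every $R$ there is $k$ such that any two points at distance at most $R$ lie in a common member of $\mathcal U_k$.*
- **(b)** *$\operatorname{osc}U\le6^k$ for all $U\in\mathcal U_k$.*
- **(c)** *$O_k=\{h<6^k\}$ is a member of $\mathcal U_k$, and all other members lie in $\{h>k\}$.*

The diameters in (a) depend on $X$, but the bounds in (b) and (c) do not.

*Proof.* The singletons satisfy (b) and (c) for $k=0$. Suppose $\mathcal U_k$ has been constructed, and put $w=3\cdot6^k$. Let $\mathcal S$ consist of

- the stars $\operatorname{St}U=\bigcup\{U_1\in\mathcal U_k:U_1\cap U\ne\emptyset\}$ for $U\in\mathcal U_k$, and
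- the sets $\{x,y\}$ with $d(x,y)\le k$ and $|h(x)-h(y)|\le w$.

This is a uniformly bounded cover by sets of oscillation at most $w$.

Choose a uniformly bounded cover $\mathcal W$ of multiplicity at most $n+1$ such that each $S\in\mathcal S$ lies in a member. By (H2) there is an integer $J\ge1$ such that every $W\in\mathcal W$ meeting $\{h\ge Jw\}$ has oscillation at most $2\le w$. Call $W$ *low* if it meets $\{h<(J+1)w\}$, and *high* otherwise.

Let $\mathcal U_{k+1}$ consist of the nonempty sets among the high members of $\mathcal W$ and the sets
$$A_j=\{jw\le h<(j+2)w\}\quad(0\le j<J),\qquad A_J=\{h\ge Jw\}\cap\bigcup_{W\text{ low}}W.$$

*Size.* The choice of $J$ gives $A_J\subset\{Jw\le h<(J+2)w\}$. Hence every member has oscillation at most $2w=6^{k+1}$. The sets $A_0,\dots,A_J$ are finite, so $\mathcal U_{k+1}$ is uniformly bounded. Also $A_0=O_{k+1}$, and on all other members $h\ge w>k+1$. This proves (b) and (c).

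*Multiplicity.* A point with $h<(J+1)w$ lies in no high set and in at most two of the $A_j$, and $2\le n+1$. A point with $h\ge(J+1)w$ lies in no $A_j$ with $j<J$. It lies in $A_J$ only if it lies in a low set, so its multiplicity is at most its multiplicity in $\mathcal W$.

*Refinement.* Let $S\in\mathcal S$ and $m=\min_Sh$. If $m<Jw$, then $S\subset A_{\lfloor m/w\rfloor}$. Otherwise choose $W\in\mathcal W$ containing $S$. Either $W$ is high, or $W$ is low and $S\subset A_J$. So each $S$ lies in a member of $\mathcal U_{k+1}$. In particular $\mathcal U_{k+1}$ is a cover, and we can choose $p(U)\supset\operatorname{St}U$.

Finally, $h$ is bornologous. Given $R$, all pairs at distance at most $R$ therefore belong to $\mathcal S$ once $k$ is large. This gives (a) and (T3). ∎

### 3.3. Gluing

**Proposition 3.** *Given $\gamma$, there is a set $P$ with an $n$-tower $(\mathcal V_k)$ having the following property. Suppose a set $X$ carries a function $h$ satisfying (H1) and an $n$-tower $(\mathcal U_k)$ satisfying (b) and (c). Then there is a map $X\to P$ such that, for every $k$, two points lie in a common member of $\mathcal U_k$ if and only if their images lie in a common member of $\mathcal V_k$.*

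*Proof.* **Models.** Given such an $X$, call $\min_Uh$ the *birth* of a member $U$. At most $(n+1)\gamma(j)$ members of level $k$ have birth $j$. Label them consecutively $(k,j,1),(k,j,2),\dots$, and identify each point with the label of its singleton. Call the resulting labelled structure a *model*. The models form a set, which we may assume is nonempty.

For a label $u=(k,j,a)$ of a model $\sigma$, put $b(u)=j$ and let $U_u^\sigma$ be the corresponding member. Write $u\le_\sigma v$ if the level of $u$ is at most that of $v$ and $U^\sigma_u\subset U^\sigma_v$. Then
$$u\le_\sigma v\ \Rightarrow\ b(v)\le b(u),\qquad u\le_\sigma p_\sigma(u),\qquad x\in U^\sigma_u\iff x\le_\sigma u.$$
The *truncation* $\sigma|j$ is the set of labels of $\sigma$ with birth at most $j$, together with the restrictions of $\le_\sigma$ and $p_\sigma$ to this set. It determines $\sigma|i$ for all $i\le j$.

**There are finitely many truncations for each $j$, and only one for $j=0$.** By (c), the labels of birth $0$ are the labels $o_k=(k,0,1)$ of the sets $O_k$. We have $o_k\le_\sigma o_l$ exactly when $k\le l$, and $p_\sigma(o_k)=o_{k+1}$. This settles $j=0$.

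For $j\ge1$, every other label of $\sigma|j$ has level less than $j$, by (c). By (b), its member lies in $\{h\le j+6^{j-1}\}$, and hence in $O_l$ for every $l\ge j$. So $\sigma|j$ is determined by its part of level at most $j$. The labels of that part come from a finite set independent of $\sigma$, which proves the claim.

**The glued tower.** For a label $u$ of $\sigma$, write $[\sigma,u]$ for the pair $(\sigma|b(u),u)$. Let $P$ be the set of all $[\sigma,x]$ with $x$ a point of $\sigma$. Give $[\sigma,x]$ the height $b(x)$. By the claim, $P$ has finitely many points of each height.

The cover $\mathcal V_k$ is indexed by the pairs $[\sigma,u]$ with $u$ of level $k$, and its members are
$$V_{[\sigma,u]}=\{[\tau,x]:\ \tau|b(u)=\sigma|b(u),\ x\in U_u^\tau\}.$$
Membership can be tested on any representative of a point. Indeed, suppose $[\tau,x]=[\tau_1,x]$ and $\tau_1$ satisfies the two displayed conditions. Then $b(u)\le b(x)$, so both conditions are recorded in $\tau_1|b(x)=\tau|b(x)$, and they hold for $\tau$. Consequently:

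> $(*)$ The members containing $[\tau,x]$ are exactly those indexed by $[\tau,u]$ with $x\in U^\tau_u$.

This gives (T1). It also shows that $x\mapsto[\tau,x]$ has the property asserted in the proposition.

Each member $V_{[\sigma,u]}$ of level $k$ is nonempty. It is finite because its points have height at most $b(u)+6^k$. Since all models have the same $0$-truncation, $V_{[\sigma,o_k]}$ consists of all points of $P$ of height less than $6^k$. This gives (T3).

Define $p[\sigma,u]=[\sigma,p_\sigma u]$. This is well defined, because the right side is determined by $\sigma|b(u)$ and $u$. Observe that
$$u\le_\sigma v\quad\Longrightarrow\quad V_{[\sigma,u]}\subset V_{[\sigma,v]},$$
since $\tau|b(u)=\sigma|b(u)$ implies both $\tau|b(v)=\sigma|b(v)$ and $u\le_\tau v$.

Suppose two members of $\mathcal V_k$ share a point $[\tau,x]$. By $(*)$ they are indexed by $[\tau,u]$ and $[\tau,u_1]$, where $U^\tau_u$ meets $U^\tau_{u_1}$. Then $u_1\le_\tau p_\tau u$, so $V_{[\tau,u_1]}\subset V_{p[\tau,u]}$. This is (T2). ∎

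### 3.4. From a tower to a graph

The following graph is a reweighted form of a hyperbolic approximation [BS]. The chain argument in the proof is Frink's [F].

**Proposition 4.** *For every $n$-tower $(\mathcal V_k)$ on a set $P$ there is a connected locally finite graph $\Gamma\supset P$ with $\dim_{AN}\Gamma\le n$ such that, for $x,y\in P$:*

1. *If $x,y$ lie in a common member of $\mathcal V_k$, then $d(x,y)<2^{k+2}$.*
2. *If $d(x,y)\le2^k$, then $x,y$ lie in a common member of $\mathcal V_{k+2}$.*

*Proof.* Take one vertex, called a *node*, for each member of the tower, and identify $P$ with $\mathcal V_0$. Whenever $V\in\mathcal V_k$, $W\in\mathcal V_{k+1}$ and $V\subset W$, join $V$ to $W$ by a new path of length $2^k$, called an *arc*. Each member is finite and so meets only finitely many members of each level. Hence $\Gamma$ is locally finite.

For a node $V$ of level at most $k$, let $V^{(k)}$ be its iterated parent of level $k$. Then $V\subset V^{(k)}$ and $d(V,V^{(k)})<2^k$.

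If $x\in V\in\mathcal V_k$, then $\{x\}^{(k)}\subset p(V)$ by (T2), so $d(x,p(V))<2^{k+1}$. This proves assertion 1. Together with (T3), it shows that $\Gamma$ is connected.

**Chains.** Give a node of level $j$ the weight $2^j$. We claim that if consecutive terms of $V_1,\dots,V_m$ intersect and their total weight is at most $2^k$, then their union lies in a member of $\mathcal V_k$.

Use induction on $k$. If $m=1$, take $V_1^{(k)}$. Otherwise all levels are less than $k$. Choose $i$ so that the terms before $V_i$, and also the terms after $V_i$, have total weight at most $2^{k-1}$. By induction each of these two parts, if nonempty, lies in a member of $\mathcal V_{k-1}$. These members meet $V_i^{(k-1)}$, so by (T2) the whole union lies in $V_i^{(k)}$. This proves the claim.

A geodesic between nodes is a concatenation of arcs, and the two ends of an arc of length $2^j$ have total weight $3\cdot2^j$. Hence, for nodes $V,W$ of level at most $k$,
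$$d(V,W)\le2^k\quad\Longrightarrow\quad V\cup W\text{ lies in a member of }\mathcal V_{k+2}.\tag{3}$$
This proves assertion 2.

**Dimension.** For $s<1$, use the cover by single vertices. For $s\ge1$, choose $k$ so that $t=2^{k-2}$ satisfies $s<t\le2s$. We partition the geometric realization of $\Gamma$, and then restrict to the vertices.

Divide the interior of every arc of length at least $2^k=4t$ into consecutive intervals of length $t$. Call all but the first and last of these intervals *inner*. For a point $z$ outside the inner intervals, let $\pi(z)$ be a nearest node. The undivided arcs have length at most $2t$, so $d(z,\pi(z))\le t$. Also $\pi$ is constant on each first or last interval. Put
$$q(z)=\begin{cases}\pi(z)^{(k+3)}&\text{if }\pi(z)\text{ has level at most }k,\\ \pi(z)&\text{otherwise.}\end{cases}$$
The inner intervals and the fibres of $q$ form a partition. Since $d(z,q(z))\le t+2^{k+3}=33t$, its pieces have diameter at most $132s$.

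Let $S$ be a nonempty set of diameter at most $s$. If $S$ meets an inner interval, it lies in a subsegment of length less than $2t$ in the interior of that arc. Distances in this subsegment are measured along the arc. So $S$ meets at most two intervals, and hence at most $2\le n+1$ pieces.

Otherwise the nodes $\pi(z)$, $z\in S$, have mutual distances less than $3t<2^k$. If one of them has level greater than $k$, then all arcs at that node have length at least $2^k$. In that case $\pi$ and $q$ are constant on $S$.

In the remaining case all these nodes have level at most $k$. Fix $z_0\in S$ and a point $x\in\pi(z_0)\subset P$. For each $z\in S$, (3) gives $E\in\mathcal V_{k+2}$ containing $\pi(z)\cup\pi(z_0)$. The set $E$ meets $\pi(z)^{(k+2)}$, so $x\in E\subset q(z)$ by (T2). Thus every value of $q$ on $S$ is a member of $\mathcal V_{k+3}$ containing $x$. By (T1) there are at most $n+1$ such values. ∎

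**Proof of Theorem A.** Take $\gamma$ from Lemma 1, with $Z$ a point if no $Z$ is given. Take the tower $(\mathcal V_k)$ from Proposition 3, and let $\Gamma_n$ be its graph from Proposition 4.

Let $X$ be one of the spaces to be embedded. By Lemma 1 we may assume that it has a $\gamma$-height. Propositions 2 and 3 give a tower $(\mathcal U_k)$ on $X$ and a map $\varphi:X\to P\subset\Gamma_n$.

Given $R$, choose $k$ as in (a). Then $d(x,y)\le R$ implies $d(\varphi x,\varphi y)<2^{k+2}$. Conversely, for any $k$, if $d(\varphi x,\varphi y)\le2^k$, then $x$ and $y$ lie in a common member of the uniformly bounded cover $\mathcal U_{k+2}$. So $\varphi$ is a coarse embedding.

In particular $\mathbb Z^n$ embeds, and so $n\le\operatorname{asdim}\Gamma_n\le\dim_{AN}\Gamma_n\le n$. ∎

## 4. Proof of Theorem B

The example is a chain of random cubic graphs. Expansion makes its asymptotic dimension infinite. Expansion also forces a Higson function to be almost constant on most of each graph, so separators need only be built inside sets of small density. Such sets are close to forests.

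### 4.1. Random cubic graphs

The following properties are standard; compare [HLW, §4.6].

**Lemma 5.** *There are $\eta>0$ and finite connected cubic graphs $G_1,G_2,\dots$ with $|G_i|\to\infty$ such that:*

- **(E)** *$|N_1(S)|\ge(1+\eta)|S|$ whenever $S\subset G_i$ and $|S|\le|G_i|/2$.*
- **(S)** *For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $i$, every $S\subset G_i$ with $|S|\le\delta|G_i|$ spans at most $(1+\varepsilon)|S|$ edges.*

*Proof.* For even $m$, attach three half-edges to each of $m$ vertices and match them uniformly at random. As $m\to\infty$, the result is simple with probability bounded away from zero. Conditioned on being simple, it is a uniform random cubic graph [Bo1]. Such a graph satisfies (E), for an absolute $\eta>0$, with probability tending to one [Bo2]. Property (E) implies connectedness.

Fix $0<\varepsilon\le1/2$. Let $1\le s\le m/4$ and $t=\lceil(1+\varepsilon)s\rceil\le2s$. There are at most $8^s(3s)^t$ ways to choose $t$ disjoint pairs of half-edges at a given set of $s$ vertices. Each choice occurs in the matching with probability at most $(3m-2t)^{-t}\le(2m)^{-t}$. So the probability that some $s$-set spans at least $t$ edges is at most
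$$\Big(\frac{em}{s}\Big)^s8^s\Big(\frac{2s}{m}\Big)^{(1+\varepsilon)s}=\Big(16e\,(2s/m)^\varepsilon\Big)^s.$$
Choose $\delta\le1/4$ with $16e(2\delta)^\varepsilon\le1/2$. By dominated convergence, the sum of these bounds over $1\le s\le\delta m$ tends to $0$ as $m\to\infty$.

We can therefore choose a simple $G_i$, with at least $i$ vertices, that satisfies (E) and the sparsity conditions for $\varepsilon=1/2,\dots,1/(i+1)$. ∎

If $A,B\subset G_i$ and $d(A,B)>2r$ for an integer $r\ge0$, then $N_r(A)$ and $N_r(B)$ are disjoint. One of them has at most $|G_i|/2$ vertices, so (E) gives
$$\min(|A|,|B|)\le(1+\eta)^{-r}|G_i|.\tag{4}$$

### 4.2. Cutting a sparse graph

The first step of the next proof uses the familiar device of peeling long paths of degree-two vertices from a sparse graph; compare [GGH].

**Lemma 6.** *Let $L\ge1$ be an integer and $\varepsilon=2^{-L}/7$. Let $H$ be a finite graph of maximum degree at most $3$ in which every vertex set $S$ spans at most $(1+\varepsilon)|S|$ edges. Then there is a vertex set $C$ such that, for distances in $H$:*

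1. *Every connected component of $H-C$ has diameter at most $2L$.*
2. *For each integer $1\le r\le L/5$, every $r$-component of $C$ has diameter at most $6r$.*

*Proof.* **Step 1: removing a well-separated set leaves a forest.** The *core* of a graph is its largest subgraph in which all degrees are at least $2$. It may be empty. It contains every cycle, and every simple path whose two ends lie in it.

Let $K\subset H$ be a nonempty subgraph with all degrees at least $2$, having $v$ vertices and $e$ edges. It has $2(e-v)\le2\varepsilon v$ vertices of degree $3$. An $L$-ball has at most $3\cdot2^L$ vertices, and $6\varepsilon2^L<1$. So some $L$-ball of $K$ contains only vertices of degree $2$ in $K$.

Let $K_0$ be the core of $H$. As long as $K_j\ne\emptyset$, let $z_j$ be the centre of such a ball in $K_j$, and let $K_{j+1}$ be the core of $K_j-z_j$. The process ends with the empty graph. Let $Z$ be the set of all the $z_j$. A cycle avoiding $Z$ would lie in every $K_j$, so $F=H-Z$ is a forest.

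The graph $K_{j+1}$ misses the $L$-ball of $K_j$ about $z_j$. This follows by induction on the distance from $z_j$, since a vertex of degree $2$ in $K_j$ with a neighbour outside $K_{j+1}$ cannot lie in $K_{j+1}$.

Next, every simple path in $H$ of length at most $L$ with both ends in $K_j$ lies in $K_j$. This holds for $j=0$. Assume it for $j$, and take such a path with ends in $K_{j+1}$. It lies in $K_j$, and it avoids $z_j$ by the preceding paragraph. So it lies in $K_j-z_j$, and hence in the core $K_{j+1}$.

If $j<l$, then $z_l\in K_{j+1}$. The last two paragraphs therefore give $d_H(z_j,z_l)>L$.

**Step 2: cutting the forest.** Root each tree of $F$. Let $D$ be the set of vertices whose depth is divisible by $L$, and put $C=Z\cup D$. Each component of $H-C=F-D$ is a subtree of height less than $L$, which proves assertion 1.

Fix an integer $1\le r\le L/5$. Call a point of $C$ *near* if it is within distance $r$ of $Z$, and *far* otherwise.

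Two far points at distance at most $r$ are joined by a geodesic in $F$. Their depths are multiples of $L>r$, so the depths are equal. Thus either both points are the same root, or they have the same ancestor $\lfloor r/2\rfloor$ generations up. It follows that every $r$-chain of far points has diameter at most $r$.

In an arbitrary $r$-chain in $C$, successive near points are therefore within $3r$ of each other. Points of $Z$ within distance $r$ of them are then within $5r\le L$ of each other, and so coincide.

An $r$-component with no near point has diameter at most $r$. In any other $r$-component, all near points are within $r$ of a single $z\in Z$, and each far point is within $2r$ of a near point. That component lies in $N_{3r}(z)$, which proves assertion 2. ∎

### 4.3. The example

Choose $a_i,b_i\in G_i$ with $d(a_i,b_i)=\operatorname{diam}G_i$. These distances tend to infinity. Let $X$ be the disjoint union of the $G_i$ with the edges $b_ia_{i+1}$ added. Then $X$ is connected and has maximum degree $4$, and each $G_i$ is isometrically embedded.

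**The asymptotic dimension is infinite.** This is the usual argument for expanders. Suppose $\operatorname{asdim}X\le n$, and choose an integer $r$ with $(1+\eta)^{-r}<1/(3n+3)$. Cover $X$ by $n+1$ sets whose $2r$-components have uniformly bounded diameter, and hence uniformly bounded cardinality. One of these sets contains at least $|G_i|/(n+1)$ vertices of $G_i$. For large $i$, its $2r$-components can be divided into two groups, each containing at least $|G_i|/(3n+3)$ vertices of $G_i$. This contradicts (4).

**We have $\operatorname{asInd}X\le1$.** Let $A,B\subset X$ satisfy $A'\cap B'=\emptyset$. Choose a continuous $f:\overline X\to[0,1]$ equal to $0$ on $A'$ and to $1$ on $B'$. Since $f|_X$ is a Higson function, there are positive numbers $\lambda_i\to0$ such that $f$ is $\lambda_i$-Lipschitz on $G_i$.

*Step 1: a transition region of small density.* Put $\alpha_i=1/5$ if $f\ge1/2$ on at least half of $G_i$, and $\alpha_i=3/5$ otherwise. Let
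$$W_i=\{x\in G_i:\ \alpha_i\le f(x)\le\alpha_i+1/5\}.$$
At least half of the vertices of $G_i$ are at distance at least $1/(10\lambda_i)$ from $W_i$. By (4), $|W_i|/|G_i|\to0$.

For fixed $L$, the $L$-neighbourhood of $W_i$ in $G_i$ has at most $3\cdot2^L|W_i|$ vertices. By (S), for all large $i$ it induces a graph satisfying the hypothesis of Lemma 6. We can therefore choose $i_0$ and positive integers $L_i\to\infty$, for $i\ge i_0$, such that this holds with $L=L_i$ and
$$(2L_i+2)\lambda_i<1/5.\tag{5}$$

Apply Lemma 6 to this induced graph, and let $C_i$ be the intersection of the resulting set with $W_i$. A path in $G_i$ of length at most $L_i$ that starts in $W_i$ stays in the induced graph. Hence, in the metric of $X$:

- the connected components of the graph induced on $W_i\setminus C_i$ have diameter at most $2L_i$;
- the $r$-components of $C_i$ have diameter at most $6r$ for integers $1\le r\le L_i/5$.

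*Step 2: a partition with zero-dimensional boundary.* No path in $G_i-C_i$ joins $\{f<\alpha_i\}$ to $\{f>\alpha_i+1/5\}$. Indeed, the interior vertices of a shortest such path would lie in one component of $W_i\setminus C_i$. Its ends would then be within distance $2L_i+2$, contrary to (5).

Let $P_i$ be the union of the components of $G_i-C_i$ that meet $\{f<\alpha_i\}$. Put $P=\bigcup_{i\ge i_0}P_i$ and $Q=X\setminus P$. Then $f\le4/5$ on $P$, and $f\ge1/5$ at all but finitely many points of $Q$. Hence
$$P'\cap B'=Q'\cap A'=\emptyset,\qquad P'\cup Q'=\nu X.\tag{6}$$

Let $C$ be the set of endpoints of edges joining $P$ to $Q$. Every such edge has an endpoint in one of the three sets
$$\bigcup_{i\text{ even}}C_i,\qquad\bigcup_{i\text{ odd}}C_i,\qquad\{b_i:i\ge1\}.$$
We have $d(G_i,G_j)\ge\operatorname{diam}G_{j-1}$ for $i\le j-2$, and $d(b_i,b_j)\ge\operatorname{diam}G_j$ for $i<j$. Together with Step 1, this shows that each of the three sets has uniformly bounded $r$-components for every $r$. By the finite union theorem and coarse invariance, $\operatorname{asdim}C\le0$. Either $C$ is bounded or (1) applies to it, so $\operatorname{asInd}C\le0$.

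*Step 3: $C'$ is a separator.* We show that $P'\cap Q'=C'$. Since $C\subset N_1(P)\cap N_1(Q)$, we have $C'\subset P'\cap Q'$.

Conversely, let $\xi\in\nu X\setminus C'$. Choose a continuous function $g$ on $\overline X$ with $g(\xi)=1$ and $g|_C=0$. Along each edge of $X$, the function $g\mathbf 1_P$ changes by at most as much as $g$ does. It is therefore a Higson function. Its extension equals $g$ on $P'$ and $0$ on $Q'$, so $\xi\notin P'\cap Q'$.

By (6), $\nu X\setminus C'$ is now the disjoint union of the open sets $\nu X\setminus Q'\supset A'$ and $\nu X\setminus P'\supset B'$. This proves $\operatorname{asInd}X\le1$.

Finally, $X$ contains a geodesic ray, whose corona has dimension $1$ by (1). Hence $\dim\nu X\ge1$, and (2) completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We recall the definition from [DZ2]. A family $\mathcal X$ of subsets of $X$ is *$R$-decomposable over* a family $\mathcal Y$ if every member of $\mathcal X$ is the union of two subfamilies of $\mathcal Y$, in each of which distinct members are more than $R$ apart.

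The space $X$ has *straight finite decomposition complexity* if, for every sequence $R_1<R_2<\cdots$, there are $k$ and families $\mathcal Y_0=\{X\},\mathcal Y_1,\dots,\mathcal Y_k$ such that each $\mathcal Y_{i-1}$ is $R_i$-decomposable over $\mathcal Y_i$ and $\mathcal Y_k$ is uniformly bounded.

If $\dim\nu X=\infty$, then all four dimensions are infinite, by (2) and the finite-dimensional case of (1). So suppose $\dim\nu X\le n<\infty$. It suffices to prove $\operatorname{asdim}X\le n$. Both hypotheses pass to a maximal $1$-separated subset, so we may assume that bounded subsets of $X$ are finite.

Call a family of subsets of $X$ *$(m,r)$-small* if there is $D$ such that each member is a union of $m$ sets whose $r$-components have diameter at most $D$. The next lemma adapts the compactness argument of [D1] to families of subsets.

**Lemma 7.** *For every $r>0$ there is $r^+>r$ such that every $(2n+2,r^+)$-small family of subsets of $X$ is $(n+1,r)$-small.*

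*Proof.* We first find $R\ge1$ and a finite $K\subset X$ with the following property:

> Every finite set $Y=Y_1\cup\dots\cup Y_{2n+2}\subset X\setminus K$ is a union of $n+1$ sets, each of whose $r$-components lies in some $N_R(Y_a)$.

If there are no such $R$ and $K$, we can choose counterexamples $Y^i=\bigcup_aY^i_a$ for $R=i$, with $d(Y^i,Y^j)>i$ for $j<i$. On $T=\bigcup_iY^i$ define
$$f_a(x)=\max\{0,\,1-d(x,Y_a^i)/i\}\qquad(x\in Y^i),$$
with value $0$ if $Y^i_a$ is empty. These are Higson functions on $T$ with $\max_af_a=1$. Extend them to $\overline T$.

We have $\dim\nu T\le n$, since $\nu T$ is a closed subspace of $\nu X$. By Ostrand's theorem [E], the open cover of $\nu T$ by the sets $\{f_a>0\}$ has a finite closed refinement that splits into $n+1$ families of pairwise disjoint sets. By normality, enlarge these sets to open subsets of $\overline T$, each still contained in some $\{f_a>0\}$, with disjoint closures within each family.

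The enlarged sets cover all but finitely many points of $T$. Any two sets in the same family are separated by a Higson function, so only finitely many pairs of points, one from each, are within distance $r$. For large $i$, the $n+1$ families therefore cover $Y^i$ by $n+1$ sets, each of whose $r$-components lies in some $Y^i\cap\{f_a>0\}\subset N_i(Y^i_a)$. This contradicts the choice of $Y^i$. So $R$ and $K$ exist.

Put $r^+=2R+r$. Let $M$ belong to a $(2n+2,r^+)$-small family with bound $D$. Any finite $Y\subset M\setminus K$ is a union of $2n+2$ sets $Y_a$ whose $r^+$-components have diameter at most $D$. An $r$-chain in $N_R(Y_a)$ stays within $R$ of an $r^+$-chain in $Y_a$, so its diameter is at most $D+2R$. Hence $Y$ has an $(n+1)$-colouring in which all monochromatic $r$-chains have diameter at most $D+2R$.

By compactness of the space of colourings, $M\setminus K$ has such a colouring too. Colour $M\cap K$ arbitrarily. The monochromatic $r$-components of $M$ then have diameter at most $2(D+2R+r)+\operatorname{diam}K$, which does not depend on $M$. ∎

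Given $r_0>0$, put $r_i=r_{i-1}^+$, and choose families $\mathcal Y_0=\{X\},\dots,\mathcal Y_k$ for the sequence $r_1<r_2<\cdots$. The uniformly bounded family $\mathcal Y_k$ is $(n+1,r_k)$-small.

If $\mathcal Y_i$ is $(n+1,r_i)$-small, then decomposability makes $\mathcal Y_{i-1}$ a $(2n+2,r_i)$-small family. By Lemma 7 it is $(n+1,r_{i-1})$-small. Descending to $i=0$ shows that $\{X\}$ is $(n+1,r_0)$-small. Since $r_0$ was arbitrary, $\operatorname{asdim}X\le n$. ∎

## References

Statement numbers in [DZ] and [D1] refer to the arXiv versions.

- **[BD]** G. Bell, A. Dranishnikov, *Asymptotic dimension*, Topology Appl. 155 (2008), 1265–1296.
- **[BN]** G. Bell, A. Nagórko, *A new construction of universal spaces for asymptotic dimension*, Topology Appl. 160 (2013), 159–169.
- **[Bo1]** B. Bollobás, *A probabilistic proof of an asymptotic formula for the number of labelled regular graphs*, European J. Combin. 1 (1980), 311–316.
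- **[Bo2]** B. Bollobás, *The isoperimetric number of random regular graphs*, European J. Combin. 9 (1988), 241–244.
- **[BS]** S. Buyalo, V. Schroeder, *Elements of Asymptotic Geometry*, EMS, 2007.
- **[D1]** A. Dranishnikov, *Asymptotic topology*, Russian Math. Surveys 55 (2000), 1085–1129; arXiv:math/9907192.
- **[DKU]** A. Dranishnikov, J. Keesling, V. Uspenskij, *On the Higson corona of uniformly contractible spaces*, Topology 37 (1998), 791–803.
- **[DLS]** J. Dydak, M. Levin, J. Siegert, *Mardešić factorization theorem for asymptotic dimension*, arXiv:2203.03274.
- **[DZ]** A. Dranishnikov, M. Zarichnyi, *Universal spaces for asymptotic dimension*, Topology Appl. 140 (2004), 203–225; arXiv:math/0211069.
- **[DZ2]** A. Dranishnikov, M. Zarichnyi, *Asymptotic dimension, decomposition complexity, and Haver's property C*, Topology Appl. 169 (2014), 99–107.
- **[E]** R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, 1995.
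- **[F]** A. H. Frink, *Distance functions and the metrization problem*, Bull. Amer. Math. Soc. 43 (1937), 133–142.
- **[GGH]** A. Galluccio, L. Goddyn, P. Hell, *High-girth graphs avoiding a minor are nearly bipartite*, J. Combin. Theory Ser. B 83 (2001), 1–14.
- **[GTY]** E. Guentner, R. Tessera, G. Yu, *Discrete groups with finite decomposition complexity*, Groups Geom. Dyn. 7 (2013), 377–402.
- **[HLW]** S. Hoory, N. Linial, A. Wigderson, *Expander graphs and their applications*, Bull. Amer. Math. Soc. 43 (2006), 439–561.
- **[MSD]** Y. Ma, J. Siegert, J. Dydak, *Coarse structure of ultrametric spaces with applications*, arXiv:2203.05329.
- **[Z]** M. Zarichnyi, *There is no universal proper metric spaces for asymptotic dimension 1*, arXiv:2211.10761.
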